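\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Symmetric Diblock Copolymers in Thick Films:\\
An undulated equilibrium phase in Self-Consistent Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symmetric $AB$ diblock copolymers between two walls which prefer the $A$ block.
Self-consistent field calculations [T. Geisinger, M. M\"uller, and K. Binder, J.Chem.Phys.\
{\bf 111}, 5241 (1999)] suggest that weakly segregated thick films pass directly from $p$ to
$p+2$ parallel interfaces, and that this transition ends in a triple point with perpendicular
lamellae. By an asymptotic expansion of the Gaussian chain model for large $p$ and weak surface
fields, we show that the direct transition is pre-empted. The stretched film first undergoes a
continuous transition to lamellae which undulate on a square lattice. The undulated phase
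occupies a thickness interval $(D/2)[1/(p+1)-0.648\,(1-\chi_c/\chi)]$, where $D$ is the bulk
period and $\chi_cN=10.495$. The coefficient follows from the full wavevector dependence of the
fourth order vertex, and the strength of the surface field drops out. We also locate the triple
points. For sufficiently weak surface fields the triple point of the three conventional phases
does not exist.
\end{abstract}
\maketitle

\section{Introduction.}

A melt of symmetric diblock copolymers orders into lamellae, whose period $D$ balances
interfacial energy against chain stretching \cite{Leibler,MB}. Walls which attract one block
align the lamellae and fix their position. In general the film thickness $\Delta$ is not a
multiple of $D$, and the phase diagram of the film records how this frustration is relieved.

Turner \cite{Turner} and Walton {\em et al.} \cite{Walton} analyzed the strong segregation
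limit. Pickett and Balazs \cite{Pickett} and Matsen \cite{Matsen} used self-consistent field
(SCF) theory to compare parallel phases $L_p$, which have $p$ interfaces, with the perpendicular
phase $L_\perp$. Geisinger, M\"uller, and Binder \cite{GMB} computed the SCF phase diagram as a
function of thickness and incompatibility $\chi N$ up to $p=6$. They found a direct first order
transition from $L_4$ to $L_6$ at weak segregation, which ends in an $L_4$--$L_\perp$--$L_6$
triple point. They expected the same topology in thicker films, with triple points at increasing
$\chi N$. Later, Meng and Wang \cite{Meng} examined more complex morphologies by real space SCF
calculations. Analytical weak segregation theories are due to Tsori and Andelman \cite{Tsori},
who compared parallel and perpendicular lamellae, and to Angerman {\em et al.} \cite{Angerman},
who treated thin and nearly commensurate films. Weith {\em et al.} \cite{Weith} studied the
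stable wavenumbers in the bulk and the orientation between walls. These three works replace the
fourth order vertex by a constant.

Stretched layers can also relieve strain by undulating. This instability is classical for
smectics \cite{Clark}, and it produces a square pattern \cite{Delrieu,Fukuda}. Z.-G. Wang
\cite{Wang} worked it out for diblock copolymers under tension, and incommensurability is a
recognized source of the strain \cite{Blanc}. The usual calculation holds the number of layers
fixed. A film in equilibrium can insert another period instead, so the undulation enters the
phase diagram only if it comes first. With the known elastic constants at weak segregation
\cite{Amundson} the two thresholds coincide, as we shall see. To our knowledge this degeneracy
has not been resolved, and an equilibrium undulated phase has not been obtained for symmetric
diblocks between flat, identical walls.

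The present work has two goals. The first is to calculate both thresholds in SCF theory to the
order at which they differ. This yields a new region of the phase diagram, Eq.~(\ref{main}). The
second is to determine the structure of this phase and its effect on the triple points. We use
matched asymptotic expansions. All numbers are evaluations of closed expressions; no simulation
or numerical solution of the SCF equations is involved.

The next section defines the model and evaluates the vertex function. We then derive the phase
boundaries and the morphology, relate them to earlier calculations, and end with a summary.

\section{Model and techniques}

We consider the incompressible melt of Gaussian chains of Refs.~\cite{Matsen,GMB}, in the limit
where the width $\Delta_w$ of the depletion layer vanishes. The walls at $x=0$ and $x=\Delta$
are then reflecting \cite{Angerman}, and the film is laterally infinite. Lengths are measured in
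units of $R_e/\sqrt{12}$, where $R_e$ is the end-to-end distance, and free energy densities in
$k_BT$ per chain volume. With $\psi=\phi_A-\phi_B$, each wall contributes $-h\psi$ per unit
area. In the notation of Ref.~\cite{GMB}, $h=\sqrt{12}\,\Lambda N$.

Let $p$ be even, and put
\begin{equation}
n=p+1,\qquad \varepsilon=1-\chi_c/\chi .
\end{equation}
We study thicknesses near $nD/2$, where $L_p$ and $L_{p+2}$ compete, in the limit
\begin{equation}
n\to\infty,\qquad n\varepsilon>0\ \mbox{fixed},\qquad 0<h\le O(1/n).
\label{limit}
\end{equation}
Stronger fields and finite $\Delta_w$ are discussed in Sec.~\ref{sec:comp}.

\subsection{Self-consistent field functional}

We parameterize the chain by $0\le\tau\le2$, with $\sigma(\tau)=1$ on the $A$ block ($\tau<1$)
and $\sigma=-1$ on the $B$ block. For a free chain
$\langle e^{i{\bf k}\cdot[{\bf r}(\tau)-{\bf r}(\tau')]}\rangle=e^{-k^2|\tau-\tau'|}$. Up to a
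constant, the SCF free energy is the minimum over the exchange field $w$ of
\begin{eqnarray}
{\cal F}[w]&=&\frac{4}{\chi N}\int w^2-\min_\Xi\Big\{Z[w+w_h,\Xi]-\int(1+2\Xi)\Big\},
\label{F}\\
Z[w,\Xi]&=&\int{\rm d}^3{\bf r}(0)\,\Big\langle\exp\int_0^2{\rm d}\tau\,
\big[\sigma(\tau)w({\bf r}(\tau))+\Xi({\bf r}(\tau))\big]\Big\rangle .\nonumber
\end{eqnarray}
Here $\Xi$ enforces incompressibility and $w_h=(h/2)[\delta(x)+\delta(x-\Delta)]$.

Reversing the chain changes the sign of $\sigma$, so $Z$ is even in $w$. We expand $Z$ in the
bulk, keep the terms $ww$, $\Xi\Xi$, $ww\Xi$ and $wwww$ with coefficients $G/2$, $g/2$, $T$ and
$I$, and eliminate $\Xi$. This gives Leibler's expansion \cite{Leibler} in terms of $w$. The
free energy density is
\begin{equation}
\frac12\sum_{\bf k}\Big[\frac{8}{\chi N}-G(k^2)\Big]|w_{\bf k}|^2
+\sum_{{\bf k}_1+\dots+{\bf k}_4=0}M\,w_{{\bf k}_1}w_{{\bf k}_2}w_{{\bf k}_3}w_{{\bf k}_4}+O(w^6),
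\label{landau}
\end{equation}
and $\psi_{\bf k}=Gw_{\bf k}/2$ to lowest order. With $\alpha_i=k_i^2$ and
$s=({\bf k}_1+{\bf k}_2)^2$,
\begin{eqnarray}
G(\alpha)&=&\frac{2(2\alpha-3+4e^{-\alpha}-e^{-2\alpha})}{\alpha^2},\qquad
g(s)=\frac{2(2s-1+e^{-2s})}{s^2},\\
M(\alpha_1,\alpha_2;\alpha_3,\alpha_4;s)&=&
\frac{T(\alpha_1,\alpha_2;s)\,T(\alpha_3,\alpha_4;s)}{2g(s)}
-\frac14\sum_{i=1,2}\,\sum_{j=3,4}I(\alpha_i,\alpha_j;s).
\label{M}
\end{eqnarray}
The maximum of $G$ lies at $\alpha_c=1.892618$. There $G_c=0.762277$ and
$\gamma_2\equiv-G''/2=0.069901$, and $\chi_cN=8/G_c=10.495$.

The ordered contour integrals $T$ and $I$ are convolutions. Let $e_a(\tau)=e^{-a\tau}$ for
$\tau>0$ and zero otherwise. Write $[a,b,\dots]_L=(e_a*e_b*\cdots)(L)$ and $d_a=[0,a]_1$.
Integration over an outermost contour point gives
\[
j_a(\tau)\equiv\sigma(\tau)\int_0^\tau{\rm d}\tau'\,\sigma(\tau')e^{-a(\tau-\tau')}
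=(e_0*e_a)(\tau)-2d_a\,e_a(\tau-1).
\]
Then $I=(j_a*e_s*j_b)(2)$. In $T$ the point which carries $\Xi$ lies either between the other
two or outside them, so $T=(j_a*j_b+(j_a+j_b)*e_s*e_0)(2)$. Explicitly,
\begin{eqnarray}
T(a,b;s)&=&[0,0,a,b]_2-2(d_a+d_b)[0,a,b]_1
+\sum_{r=a,b}\big([0,0,r,s]_2-2d_r[0,r,s]_1\big),\nonumber\\
I(a,b;s)&=&[0,0,a,b,s]_2-2(d_a+d_b)[0,a,b,s]_1 .
\label{TI}
\end{eqnarray}
At $s=0$ we need only $M^0(a,b)\equiv M(a,a;b,b;0)=G(a)G(b)/8-I(a,b;0)$.

\subsection{Vertex function of nearly parallel waves}

Take $w=\sum_{\bf Q}a_{\bf Q}e^{i{\bf Q}\cdot{\bf r}}+{\rm c.c.}$ with all ${\bf Q}$ close to
one vector. The quartic term is
$\sum v({\bf Q}_1,{\bf Q}_2;{\bf Q}_3,{\bf Q}_4)\,a_1a_2a_3^*a_4^*$, where $v$ is twice the sum
of $M$ over the three pairings of the four waves. For a single wave with $Q^2=\alpha$ it reduces
to
\begin{equation}
u(\alpha)=2M(\alpha,\alpha;\alpha,\alpha;4\alpha)+4M^0(\alpha,\alpha).
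\end{equation}
An undulation with wavevector ${\bf K}\perp{\bf Q}$ involves the combination
\begin{eqnarray}
V(\alpha,\beta)&\equiv&4v({\bf Q}+{\bf K},{\bf Q};{\bf Q}+{\bf K},{\bf Q})
-2v({\bf Q}+{\bf K},{\bf Q}-{\bf K};{\bf Q},{\bf Q})\nonumber\\
&=&8M(\alpha',\alpha;\alpha',\alpha;4\alpha+\beta)-4M(\alpha',\alpha';\alpha,\alpha;4\alpha)
+8M^0(\alpha',\alpha),
\end{eqnarray}
where $\beta=K^2$ and $\alpha'=\alpha+\beta$. The pairings with $s=\beta$ have cancelled. We
denote partial derivatives by subscripts. Differentiation at $\beta=0$ gives $V=2u$ and
\begin{equation}
V_\beta=u'=8(M_1+M_s+M^0_a),\qquad
V_{\beta\beta}-u''=-16M_{12}-32M_{1s}-24M_{ss}-8M^0_{ab}.
\label{derivs}
\end{equation}

It is convenient to substitute $w_{\bf k}\to[u_c/u(k^2)]^{1/4}w_{\bf k}$ near the critical
shell, with $u_c=u(\alpha_c)$. The vertex of a single wave then equals $u_c$ at every
wavenumber. The function $V$ turns into $u_cV/\sqrt{u(\alpha)u(\alpha')}
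=2u_c+\frac12Y\beta^2+\dots$, where
\begin{equation}
Y=V_{\beta\beta}-u''+\frac{u'^2}{2u}.
\label{Y}
\end{equation}
We write the new quadratic coefficient as
\begin{equation}
\Big[\frac{8}{\chi N}-G(\alpha)\Big]\sqrt{\frac{u_c}{u(\alpha)}}=-t+\gamma(\alpha),\qquad
\gamma(\alpha)=\gamma_2(\alpha-q_0^2)^2+\gamma_3(\alpha-q_0^2)^3+\dots
\end{equation}
Here $t=G_c\varepsilon+O(\varepsilon^2)$. The coefficient $\gamma_2$ changes by
$O(\varepsilon)$, which does not affect any result below. Lamellae of wavenumber $q$ have the
amplitude and free energy density
\begin{equation}
A^2=\frac{t-\gamma(q^2)}{2u_c},\qquad f(q)=-\frac{[t-\gamma(q^2)]^2}{4u_c},
\label{fq}
\end{equation}
so that $D=2\pi/q_0$. We put $f_0=f(q_0)$.

\subsection{Values of the coefficients}

The brackets obey $[a,b,\dots]=([a,\dots]-[b,\dots])/(b-a)$. A bracket of $j$ equal entries $a$
equals $L^{j-1}e^{-aL}/(j-1)!$. Differentiating with respect to one entry repeats that entry and
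changes the sign. These rules give Table~\ref{tab}.

\begin{table}[htbp]
\caption{\label{tab}$(i,j,l)_L$ is the bracket with $i$ entries $0$, $j$ entries $\alpha_c$ and
$l$ entries $4\alpha_c$.}
\begin{tabular}{ccc@{\qquad}ccc}
\hline\hline
$i,j,l$&$(i,j,l)_1$&$(i+1,j,l)_2$&$i,j,l$&$(i,j,l)_1$&$(i+1,j,l)_2$\\ \hline
1,1,0&0.4487557&0.7839021&1,1,1&0.0557837&0.0946072\\
1,2,0&0.1574956&0.2827081&1,1,2&0.0067653&0.0113282\\
1,3,0&0.0434093&0.0925800&1,1,3&0.0007934&0.0013442\\
1,4,0&0.0096673&0.0273591&1,2,1&0.0179138&0.0331289\\
2,2,0&0.0706770&0.1901281&1,2,2&0.0019635&0.0038396\\
2,3,0&0.0144074&0.0515413&1,2,3&0.0002061&0.0004395\\
2,4,0&0.0025046&0.0127771&1,3,1&0.0044903&0.0104707\\
     &         &         &1,3,2&0.0004450&0.0011679\\ \hline\hline
\end{tabular}
\end{table}

Inserting the table into Eqs.~(\ref{TI}) and (\ref{M}), we obtain at $\alpha_i=\alpha_c$ and
$s=4\alpha_c$
\[
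\begin{array}{lll}
T=0.0890815,&T_a=0.0354706,&T_s=-0.0105126,\\
T_{ab}=-0.0173409,\quad&T_{as}=-0.0000537,\quad&T_{ss}=0.0025284,\\
I=0.0009732,&I_a=0.0032322,&I_s=-0.0003151,\\
I_{as}=-0.0002494,&I_{ss}=0.0001392,&\\
g=0.493472,&g'=-0.060574,&g''=0.014785,\\[1ex]
M=0.0070673,&M_1=0.0015855,&M_s=-0.0005957,\\
M_{12}=-0.0015652,&M_{1s}=0.0001350,&M_{ss}=0.0000767,\\
M^0=0.0093721,&M^0_a=0.0034170,&M^0_{ab}=0.0007950 .
\end{array}
\]
Equations (\ref{derivs}) and (\ref{Y}) then give $u_c=0.051623$, $u'=0.035254$,
$V_{\beta\beta}-u''=0.01252$ and $Y=0.02456$. The phase diagram depends on the combination
\begin{equation}
c=\frac{G_cY}{8u_c\gamma_2}=0.648 .
\label{c}
\end{equation}

Two orthogonal waves with amplitudes $a$ and $b$ interact through $u_\perp|a|^2|b|^2$, where
$u_\perp=8M^0+16M|_{s=2\alpha_c}$. At $s=2\alpha_c$ the same rules give $T=0.163005$,
$I=0.004686$ and $g=0.917223$. Hence $u_\perp=4.49\,u_c$.

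\section{Phase diagram.}

A first orientation is provided by smectic elasticity. At leading order $L_p$ and $L_{p+2}$
coexist when they are stretched and compressed by the same amount, i.e., at the strain
$D/2\Delta$. Layers which are pinned at both walls undulate above the strain
$2\pi\lambda/\Delta$, where $\lambda^2$ is the ratio of the bending and compression moduli
\cite{Clark}. At the critical point $\lambda=1/2q_0=D/4\pi$ \cite{Amundson}, and the two strains
are equal. We must therefore calculate their ratio to order $1/n$.

In the limit (\ref{limit}) the amplitude of the lamellae relaxes over the length
$\xi=q_0\sqrt{2\gamma_2/t}=O(n^{1/2})$. The film consists of a uniformly strained interior and
two wall layers of width $\xi$. These layers change each threshold by a relative amount of up to
$\xi/\Delta=O(n^{-1/2})$, which exceeds the effect we seek. We treat the interior first, and
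then show that the wall layers cancel from the ratio.

\subsection{Stability of the interior}

Let ${\bf Q}=(q,0,0)$ and ${\bf K}=(m,k,0)$, where $q_0-q$, $m$ and $k^2$ are $O(1/n)$. We add
waves $a_\pm$ at ${\bf Q}\pm{\bf K}$ to the lamellae (\ref{fq}). Even harmonics do not couple to
them, because the bulk functional is even in $w$. The second variation is
$H_+|a_+|^2+H_-|a_-|^2+H_0(a_+a_-+{\rm c.c.})$ with
\begin{eqnarray}
H_\pm&=&\gamma(|{\bf Q}\pm{\bf K}|^2)-\gamma(q^2)
+A^2[4v({\bf Q}\pm{\bf K},{\bf Q};{\bf Q}\pm{\bf K},{\bf Q})-2u_c],\nonumber\\
H_0&=&2A^2v({\bf Q}+{\bf K},{\bf Q}-{\bf K};{\bf Q},{\bf Q}).
\end{eqnarray}
Put $P=\frac12(H_++H_-)-H_0$ and $X=\frac12(H_+-H_-)$. The determinant is $P(P+2H_0)-X^2$, and
$P+2H_0\simeq2t>0$. Stability is therefore decided by the sign of $P-X^2/(P+2H_0)$.

The rescaled vertex is even in ${\bf Q}_1-{\bf Q}_2$ and in ${\bf Q}_3-{\bf Q}_4$, and it equals
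$u_c$ when both vanish. Thus $v=u_c+C({\bf Q}_1-{\bf Q}_2)+C({\bf Q}_3-{\bf Q}_4)+\dots$, with a
quadratic form $C$ which depends smoothly on the mean wavevector. In $P$ the terms of second
order in ${\bf K}$ occur as $4C({\bf K})-C(2{\bf K})=0$. The largest fourth order term is
$\frac12A^2Yk^4$. In $X$ the vertex first contributes at order $A^2mk^2=O(n^{-3})$. Writing
$|{\bf Q}\pm{\bf K}|^2=q_0^2+\nu\pm2qm$, we find
\begin{eqnarray}
P&=&\gamma_2(\nu^2+4q^2m^2)+\gamma_3(\nu^3+12q^2m^2\nu)+\tfrac12A^2Yk^4-\gamma(q^2)+O(n^{-4}),
\label{P}\\
X&=&4\gamma_2qm\nu+O(n^{-3}).\nonumber
\end{eqnarray}

The sixth order terms, including those generated by the third harmonic, add some
$A^6u_6(q^2)$ to $f$. Translational invariance excludes a constant in $P$, and rotational
invariance fixes their leading contribution to be $A^4u_6'k^2$. In both $f$ and $P$ this amounts
to adding $A^4u_6'(\alpha-q_0^2)$ to $\gamma$. It is absorbed by taking $q_0$ to be the exact
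bulk wavenumber. Their remaining contribution to $P$ is $O(n^{-4})$.

We now minimize over $k$, or equivalently over $\nu$. The terms linear in $\nu$ have coefficients
$O(n^{-2})$. The minimum therefore lies at $\nu=O(n^{-2})$, and we may set $\nu=0$ and drop $X$
with an error $O(n^{-4})$. Define the mismatch $\omega(q)$ as the smooth function with
\begin{equation}
\gamma(q^2)=4q_0^2\gamma_2\,\omega^2,\qquad \omega=q_0-q+O((q_0-q)^2).
\end{equation}
Then $k^2\simeq2q_0\omega$, which requires stretched lamellae. Using
$A^2Y\simeq4\gamma_2c\varepsilon$, we arrive at
\begin{equation}
\min_kP=4\gamma_2\big[q^2m^2-q_0^2\omega^2(1-2c\varepsilon)\big]+O(n^{-4}).
\end{equation}
The interior is unstable against modes whose normal wavenumber $m$ is below
\begin{equation}
m_{\max}=\omega\Big[1+\frac{\omega}{q_0}-c\varepsilon+O(n^{-2})\Big].
\label{mmax}
\end{equation}

The two corrections compete. The first is geometric and favors the undulation: the side bands
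lie at $q_0^2\pm2qm$, and $q<q_0$. The second describes the growing resistance to bending.
Indeed, Eq.~(\ref{P}) at $q=q_0$ gives
\begin{equation}
4\pi\lambda/D=1+c\varepsilon+O(\varepsilon^2).
\label{lambda}
\end{equation}

\subsection{Wall layers}

Near a wall we write $w=a({\bf r})e^{iq_0x}+{\rm c.c.}$ Up to corrections of relative order
$1/q_0\xi$, the free energy per area is the lateral average of the envelope functional
\cite{NWS}
\begin{equation}
\int_0^\infty{\rm d}x\,\Big\{\gamma_2|(2iq_0\partial_x+\nabla_\parallel^2)a|^2
-t|a|^2+u_c|a|^4\Big\}-hG_c\,a(0).
\label{env}
\end{equation}
The reflecting wall requires $a(0)$ to be real. The unstrained solution is the familiar profile
of surface induced order \cite{Surface}, $a=A\coth[(x+x_1)/2\xi]$, with $x_1>0$ fixed by
$8q_0^2\gamma_2a'(0)=-hG_c$. The linearized operator for the modulus is strictly positive, since
$a\ge A$, and the phase is pinned at the wall. The half space problem therefore depends smoothly
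on a small strain and on a small $k^2$.

Consider now the full SCF problem in the half space. Far from the wall the flat solution
approaches $2A\cos[qx+\varphi(q)]$, which defines the phase shift $\varphi(q)$. Linearize around
it with lateral wavenumber $k$. There are four slowly varying solutions. Two are displacement
waves with the normal wavenumbers $\pm m$ at which the determinant above vanishes. The other two
are amplitude modes which vary like $e^{\pm x/\xi}$. Two conditions at the wall and the absence
of the growing amplitude mode leave one solution. Its displacement far from the wall has the form
\begin{equation}
\frac{\sin mx}{m}+\ell(q,k^2)\cos mx .
\label{ell}
\end{equation}
The length $\ell(q,k^2)$ has two properties.

(i) The derivative of the flat solution with respect to $q$ solves the linearized problem at
$k=m=0$. Its displacement is proportional to $x+\varphi'(q)$. Hence, exactly,
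\begin{equation}
\ell(q,0)=\varphi'(q).
\label{ward}
\end{equation}
We put $\ell_0=\varphi'(q_0)$. In the approximation (\ref{env}) the phase gradient is
proportional to $1/|a|^2$. Therefore
$\ell_0\simeq\int_0^\infty(A^2/a^2-1)\,{\rm d}x=-2\xi[1-\tanh(x_1/2\xi)]$, which is $O(n^{1/2})$
at most.

(ii) In the approximation (\ref{env}), $\ell/\xi$ is a smooth function of $(q_0-q)\xi$ and
$k^2\xi/q_0$, both of which are $O(n^{-1/2})$. Complex conjugation of the envelope equations
reverses the sign of both variables. It leaves the wall conditions and $\ell$ unchanged. The
function thus has no linear terms. Linear terms arise only from the corrections to
Eq.~(\ref{env}), and carry an extra factor $1/q_0\xi=O(n^{-1/2})$. Both they and the quadratic
terms change $\ell/\xi$ by $O(1/n)$, so that
\begin{equation}
\ell(q,k^2)=\ell_0+O(n^{-1/2}).
\label{ell0}
\end{equation}

The flat states and the undulation therefore see the same effective thickness $\Delta+2\ell_0$,
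with a relative error $O(n^{-3/2})$. We define
\begin{equation}
\kappa=\frac{\pi}{\Delta+2\ell_0}=\frac{q_0}{n}\,[1+O(n^{-1/2})].
\end{equation}

\subsection{Phase boundaries}

Up to exponentially small terms, the wavenumber $q_p$ of $L_p$ is fixed by
\begin{equation}
q_p\Delta+2\varphi(q_p)=p\pi .
\label{quant}
\end{equation}
By Eqs.~(\ref{ward}) and (\ref{ell0}), $q_{p+2}-q_p=2\kappa[1+O(n^{-3/2})]$.

Let $\Omega_p$ be the free energy per area minus $f_0\Delta$. Since the solution is stationary,
we may compute ${\rm d}\Omega_p/{\rm d}\Delta$ by dilating a slab of the interior. Together with
Eq.~(\ref{quant}) this gives
\[
{\rm d}\Omega_p=(f-f_0-qf')\,{\rm d}\Delta=(f-f_0)\,{\rm d}\Delta+(\Delta+2\varphi')\,{\rm d}f .
\]
We integrate from the thickness at which $q_p=q_0$:
\begin{equation}
\Omega_p=\Omega_0+(\Delta+2\ell_0)\,[f(q_p)-f_0]\,[1+O(n^{-3/2})].
\label{Omega}
\end{equation}
The constant $\Omega_0$ belongs to two unstrained wall layers and does not depend on $p$. By
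Eq.~(\ref{fq}), $L_p$ and $L_{p+2}$ have equal free energies when
$\omega(q_p)=-\omega(q_{p+2})$. The terms quadratic in $q_0-q$ then cancel in the difference
$\omega(q_p)-\omega(q_{p+2})$ up to $O(n^{-3})$. At this thickness $\Delta_t$ the mismatch of
$L_p$ is
\begin{equation}
\omega_t=\kappa\,[1+O(n^{-3/2})].
\label{wt}
\end{equation}
Equation (\ref{quant}) gives $\Delta_t=[n\pi-2\varphi(q_0)]/q_0+O(1/n)\simeq nD/2$.

The lowest undulation mode joins two solutions (\ref{ell}) without a node. This requires
$m\Delta+2\arctan(m\ell)=\pi$, or $m=\kappa[1+O(n^{-3/2})]$. By Eq.~(\ref{mmax}), $L_p$ is
unstable beyond the thickness $\Delta_u$ at which
\begin{equation}
\omega_u=\kappa\Big[1-\frac1n+c\varepsilon+O(n^{-3/2})\Big].
\label{wu}
\end{equation}
The wall length $\ell_0$ cancels between Eqs.~(\ref{wt}) and (\ref{wu}). With
${\rm d}\omega/{\rm d}\Delta\simeq2\kappa/D$ we obtain our main result,
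\begin{equation}
\boxed{\;\Delta_t-\Delta_u=\frac D2\left[\frac{1}{p+1}-c\Big(1-\frac{\chi_c}{\chi}\Big)
+O(p^{-3/2})\right],\qquad c=0.648 .\;}
\label{main}
\end{equation}
For $\Delta_u<\Delta<\Delta_t$ the phase $L_p$ has a lower free energy than $L_{p+2}$, and yet it
is a saddle point. Neither of them is the equilibrium state. The interval closes at
\begin{equation}
\chi_eN=\chi_cN\Big(1+\frac{1}{cn}\Big)+O(n^{-3/2})=10.495+\frac{16.2}{p+1}+O(p^{-3/2}).
\label{end}
\end{equation}

\subsection{Structure of the undulated phase}

We call the new phase $U_p$. To find the order of the transition we need the quartic term in the
undulation amplitude, for which the leading order in $1/n$ suffices. The calculation is that of a
dilated smectic \cite{Delrieu,Fukuda,Wang}. Substituting $a=Ae^{-iq_0\eta}$ into
Eq.~(\ref{env}) gives the density
\[
\frac B2\Big[\big(\partial_x\eta-\tfrac12|\nabla_\parallel\eta|^2\big)^2
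+\lambda^2(\nabla_\parallel^2\eta)^2\Big],\qquad B=8q_0^4\gamma_2A^2,\quad\lambda=\frac1{2q_0}.
\]
We subtract the uniform dilation from $\eta$. We measure the remainder in units of $\lambda$,
$x$ in units of $1/\kappa$, and lateral lengths in units of $1/k_u$, where $k_u^2=2q_0\kappa$.
In units of $B/8n^2$ the excess density over $L_p$ is
\begin{equation}
\big(\partial_x\eta-\tfrac12|\nabla_\parallel\eta|^2\big)^2-2(1+\mu)|\nabla_\parallel\eta|^2
+(\nabla_\parallel^2\eta)^2,\qquad\mu=\frac{2(\Delta-\Delta_u)}{D}.
\end{equation}

Put $\eta=\zeta\sin x+\zeta_2\sin2x$ with $\nabla_\parallel^2\zeta=-\zeta$. The mirror symmetry
of the film forbids a term $\zeta^3$. Let $S$ be a Fourier component of $\zeta^2$ with squared
wavenumber $s$. The corresponding component of $|\nabla_\parallel\zeta|^2$ is $(1-s/2)S$. After
averaging over $x$, it contributes
\[
\tfrac{3}{32}(1-s/2)^2|S|^2+\tfrac12(1-s)\,{\rm Re}(S^*\zeta_2)+\tfrac12(4-2s+s^2)|\zeta_2|^2 .
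\]
Minimization over $\zeta_2$ leaves $J(s)|S|^2$, where
\begin{equation}
J(s)=\frac{3}{32}\Big(1-\frac s2\Big)^2-\frac{(1-s)^2}{8(4-2s+s^2)},\qquad
J(0)=\frac1{16},\quad J(4)=0 .
\end{equation}

Let $\zeta$ consist of cosine waves which carry the fractions $r_i$ of
$\langle\zeta^2\rangle$ and enclose the angles $\vartheta_{ij}$. The mean excess density is
$-\mu\langle\zeta^2\rangle+\Gamma\langle\zeta^2\rangle^2$, with
\[
\Gamma=\frac1{16}+\sum_{i\ne j}r_ir_j
\big[J(2+2\cos\vartheta_{ij})+J(2-2\cos\vartheta_{ij})\big].
\]
For $\varrho=\cos^2\vartheta$ the square bracket equals
\[
-\frac1{16}+\frac{3\varrho(1+\varrho^2)}{16(1+\varrho+\varrho^2)}\ \ge\
-\frac1{16}+\frac\varrho8\ \ge\ -\frac{\sin^2\vartheta}{16}.
\]
Moreover $\sum r_ir_j\sin^2\vartheta_{ij}=\frac12(1-|\sum r_je^{2i\vartheta_j}|^2)\le\frac12$,
where $\vartheta_j$ is the direction of wave $j$. Hence $\Gamma\ge1/32$, with equality only for
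two orthogonal waves of equal weight.

The transition from $L_p$ to $U_p$ is thus continuous, and the pattern is square. In the original
units
\begin{equation}
\eta=\frac D\pi\sqrt\mu\,\sin\frac{\pi x}{\Delta}\,(\cos k_uy+\cos k_uz),\qquad
\frac{2\pi}{k_u}=\sqrt{D\Delta},\qquad
\Omega_U-\Omega_p=-\frac{B\Delta}{n^2}\,\mu^2 .
\label{U}
\end{equation}
The gain is the fraction $2\mu^2=O(n^{-2})$ of the mismatch energy $B\Delta/2n^2$. The first
order transition to $L_{p+2}$ therefore remains at $\Delta_t$ within the accuracy of
Eq.~(\ref{main}), and that equation gives the width of $U_p$.

\subsection{Perpendicular lamellae and triple points}

It remains to check that $L_\perp$ does not hide the interval. We add a perpendicular wave of
amplitude $b(x)$ to Eq.~(\ref{env}), as in the theory of grain boundaries \cite{Malomed}. Its
gradient term is of fourth order and negligible on the scale $\xi$. The parallel wave then moves
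in the potential
\[
E(a)=\min_b\big[-t(a^2+b^2)+u_c(a^4+b^4)+u_\perp a^2b^2\big]-f_0\ge0 .
\]
Because $u_\perp>2u_c$, $E$ vanishes only for a perpendicular interior ($a_\infty=0$) and for a
parallel interior ($|a_\infty|=A$). A wall layer with $a(0)=a_w$ costs
\begin{equation}
4q_0\sqrt{\gamma_2}\,\Big|\int_{a_\infty}^{a_w}\sqrt{E}\,{\rm d}a\Big|-hG_ca_w .
\label{wall}
\end{equation}
This includes mixed states, with parallel layers at the wall and a perpendicular interior.

Compare $a_\infty=0$ with $a_\infty=A$. For $a_w\ge A$ the former costs an additional
$4q_0\sqrt{\gamma_2}\int_0^A\sqrt E\,{\rm d}a\propto\varepsilon^{3/2}$. For $a_w<A$ it exceeds
the cost $-hG_cA$ of undeformed parallel lamellae by
$4q_0\sqrt{\gamma_2}\,|\int_0^{a_w}\sqrt E\,{\rm d}a|+hG_c(A-a_w)$. The penalty is thus at least
of order $\min(hA,\varepsilon^{3/2})$. The same holds for $a_\infty=-A$, which occurs at one wall
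of $L_{p+1}$. The mismatch energy is only $4\pi q_0^3\gamma_2A^2/n=O(n^{-2})$. For
$h\gg n^{-3/2}$, therefore, none of these states competes.

For $h=O(n^{-3/2})$ we expand Eq.~(\ref{wall}) in $h$. At first order $L_p$ gains $2hG_cA$, while
$L_\perp$ and $L_{p+1}$ gain nothing. The second order gains are smaller by a factor
$O(n^{-1/2})$ and are proportional to $E''(a_\infty)^{-1/2}$. Since
$E''(0)/2=(u_\perp/2u_c-1)t=1.24\,t$ and $E''(A)/2=2t$, the phase $L_\perp$ lies below $L_{p+1}$.
Equating $2hG_cA$ to the mismatch energy, we find that $L_\perp$ appears at $\Delta_t$ when
$\varepsilon$ exceeds
\begin{equation}
\varepsilon_\perp=\frac{u_cG_c}{2\pi^2q_0^6\gamma_2^2}\,h^2n^2=0.722\,(\Lambda N)^2(p+1)^2 ,
\label{triple}
\end{equation}
with a relative error $O(n^{-1/2})$. Comparing $\varepsilon_\perp$ with $1/cn$ gives two
topologies.

For $(p+1)^3(\Lambda N)^2>2.14$, increasing the thickness yields $L_p$, $U_p$, $L_{p+2}$ below
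$\chi_e$. The continuous transition meets the first order line in a critical end point at
$\chi_e$. The direct transition occurs only between this point and the
$L_p$--$L_\perp$--$L_{p+2}$ triple point.

For $(p+1)^3(\Lambda N)^2<2.14$, the phase $U_p$ persists until $L_\perp$ appears. The triple
point (\ref{triple}) is then one of $U_p$, $L_\perp$ and $L_{p+2}$. There is no direct transition
in the range (\ref{limit}), and no $L_p$--$L_\perp$--$L_{p+2}$ triple point.

\section{Comparison with previous calculations.}
\label{sec:comp}

Two bulk results test the vertex function. In Leibler's normalization our value of $u_c$ gives
$N\Gamma_4(0,0)=1024\,u_c/G_c^4=156.56$, the value tabulated in Ref.~\cite{FH}. The minimum of
$f$ lies at $q_0^2=\alpha_c-tu'/4u_c\gamma_2=\alpha_c(1-0.984\,\varepsilon)$. At fixed $\chi$
this means $D\propto N^{0.99}$ at the critical point, in accord with numerical SCF results
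\cite{MB}. A local vertex would give $Y=0$. The closing of the interval at $\chi_e$, and
Eq.~(\ref{lambda}), thus require the wavevector dependence which
Refs.~\cite{Tsori,Angerman,Weith} omit.

Equation (\ref{triple}) supports the expectation of Ref.~\cite{GMB} that the triple point moves
to larger $\chi N$ in thicker films. The balance of surface and mismatch energy behind it is well
known \cite{Walton,Tsori}. Equation (\ref{main}), on the other hand, shows that the topology
reported for $L_4$ and $L_6$ does not carry over to thick films.

The calculations of Ref.~\cite{GMB} use $\Lambda N=0.2$ and $\Delta_w=0.15R_e$, which lie outside
the limit (\ref{limit}). The walls enter Eq.~(\ref{main}) only through properties (i) and (ii),
and (i) holds for any wall. Suppose that a given wall induces, at $\chi_c$, a stable and
laterally uniform layering whose amplitude decays like $1/x$. On the scale $\xi$ such a wall acts
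as the limit $x_1\to0$ with a constant phase shift, so (ii) and Eq.~(\ref{main}) apply as well.
We have not verified this supposition for the walls of Ref.~\cite{GMB}.

An extrapolation to $p=4$ suggests an undulated phase below $\chi N\approx14$, with a width of up
to $D/10$. The expansion is not controlled at such small $p$, and these values only indicate
where to look. The composition change associated with Eq.~(\ref{U}) is odd under reflection in
the midplane, and its lateral period is $\sqrt{D\Delta}$. A calculation which imposes that mirror
plane, or a lateral period close to $D$, cannot find it.

\section{Summary.}

We have derived the SCF phase diagram of a thick film of symmetric diblock copolymers near the
thicknesses at which the number of lamellae changes. In the limit (\ref{limit}) an undulated
phase intervenes between $L_p$ and $L_{p+2}$ whenever
\[
1-\frac{\chi_c}{\chi}<\min\Big\{\frac{1.54}{p+1},\ 0.722\,(\Lambda N)^2(p+1)^2\Big\}.
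\]
Its width is given by Eq.~(\ref{main}) and its structure by Eq.~(\ref{U}). It is entered
continuously from $L_p$ and left through a first order transition. For weak surface fields it
replaces $L_p$ at the triple point.

The results are systematic asymptotic expansions; we have given the orders of the remainders but
no rigorous bounds. The conclusion that the conventional phases are not the equilibrium state in
this interval rests on an instability of the best of them, so no further morphology can restore
them. As in other SCF phase diagrams, however, we have not shown that $U_p$ lies below every
conceivable structure. The ranges $\varepsilon\ll1/p$ and $\varepsilon=O(1)$ are not covered.
Finally, the free energy gain is small, and composition fluctuations \cite{FH} are neglected. An
observation would require chains much longer than those simulated in Ref.~\cite{GMB}.

\end{document}
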